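\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title{On Kurosh's problem for locally soluble-by-finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F19; secondary 20E32, 20F45, 20F60, 43A07, 03E75}

\begin{abstract}
Kurosh asked whether every uncountable group has an uncountable proper subgroup. The answer is negative in general, and positive for locally finite groups and for locally soluble groups. We prove that it is positive for locally soluble-by-finite groups, and more generally for locally generalized radical groups: such a group, if its cardinality is uncountable and regular, has a proper subgroup of the same cardinality. We derive this from an alternative for simple groups in this class: either the group is locally finite, or it has a proper subgroup of which any finitely many conjugates intersect nontrivially. In the second case the group carries a non-discrete Hausdorff group topology.

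The main step uses amenability to produce an invariant ordering from an Engel condition.
\end{abstract}

\maketitle

\section{Introduction}

Shelah's uncountable group with only countable proper subgroups is a basic obstacle in the theory of uncountable groups, much as Tarski monsters are in the theory of countable ones. Such groups are usually kept out by a finiteness or solubility assumption. Locally finite groups and locally soluble groups are both known to be free of them, for unrelated reasons. This paper treats the standard classes of groups in which finite and soluble pieces are allowed to mix. We first recall what is known and why the classical arguments do not combine. A reader familiar with this can check Definitions \ref{d_jonsson} and \ref{d_genrad} and go on to \S\ref{i_results}.

\subsection{Background}

\begin{defn}\label{d_jonsson}
An infinite group $G$ is a {\bf J\'onsson group} if each of its proper subgroups has cardinality $<|G|$.
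\end{defn}

Pr\"ufer groups are countable examples. Kurosh asked whether there is one of cardinality $\aleph_1$, and Shelah \cite{She} constructed one. Further examples come from Obraztsov's embedding theorem \cite{Obr}. Corson \cite{Cor} proved that there is a J\'onsson group in every uncountable cardinality carrying a J\'onsson algebra, and examples with strong boundedness properties were obtained in \cite{COV,PR}. All these constructions rest on some form of small cancellation.

In the other direction, the basic observation, usually attributed to Macintyre, is that an uncountable J\'onsson group is simple modulo its center (Lemma \ref{l_simple}). By a theorem of Mal'cev, simple locally soluble groups are cyclic (see \cite{Rob}). Hence no uncountable J\'onsson group is locally soluble.

There are plenty of uncountable simple locally finite groups, so the locally finite case needs another argument. The result, which goes back to Strunkov, is the following.

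\begin{thm}[Theorem 2.6 in \cite{KW}]\label{t_lf}
A locally finite group whose cardinality is uncountable and regular is not a J\'onsson group.
\end{thm}

Recall that a subgroup $M$ of $G$ is {\bf malnormal} if $M\cap M^g=\{1\}$ for all $g\in G\smallsetminus M$. A simple J\'onsson group of regular uncountable cardinality has many malnormal subgroups (Lemma \ref{l_malnormal}). In a locally finite group, Frobenius' theorem provides these with normal complements, and this contradicts simplicity.

The next natural class is that of locally soluble-by-finite groups. Both arguments break down there. On the one hand, a simple group in this class need not be locally finite (Proposition \ref{p_example}). On the other hand, Frobenius' theorem already fails for metabelian groups.

\begin{rem}
In $\Z\wr\Z=\Z[t^{\pm1}]\rtimes\langle t\rangle$, let $h=(2,t^2)$. The centralizer of a nontrivial power of $h$ meets $\Z[t^{\pm1}]$ trivially, and $h$ is not a square because $1+t$ does not divide $2$. So this centralizer is $\langle h\rangle$, and it follows that $\langle h\rangle$ is malnormal. It has no normal complement, since $h$ is a square in the abelianization.
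\end{rem}

In work on subgroups of large cardinality, such as that of de Giovanni and Trombetti \cite{dGT}, J\'onsson groups are typically excluded by assuming that there is no large simple quotient. As far as I know, whether an uncountable J\'onsson group can be locally soluble-by-finite had not been decided. We work in a wider class, which is standard in the theory of generalized soluble groups (see for instance \cite{DDM}).

\begin{defn}\label{d_genrad}
A group is {\bf generalized radical} if it has an ascending series of normal subgroups in which every factor is locally nilpotent or locally finite. It is {\bf locally generalized radical} if its finitely generated subgroups are generalized radical.
\end{defn}

Locally generalized radical groups include all locally finite, locally soluble, locally soluble-by-finite and locally radical groups.

\subsection{Results}\label{i_results}

Our main result answers Kurosh's question positively for these groups.

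\begin{thm}[\S\ref{s_jonsson}]\label{t_main}
Let $\kappa$ be an uncountable regular cardinal. Every locally generalized radical group of cardinality $\kappa$ has a proper subgroup of cardinality $\kappa$.

In particular, every uncountable locally soluble-by-finite group has an uncountable proper subgroup.
\end{thm}

By the Tits alternative \cite{Tit}, a finitely generated linear group either is soluble-by-finite or contains a non-abelian free subgroup. So we obtain:

\begin{cor}
If all finitely generated subgroups of a J\'onsson group of uncountable regular cardinality are linear, then it contains a non-abelian free subgroup.\qed
\end{cor}

Theorem \ref{t_main} follows from a structural statement in which cardinality plays no role.

\begin{thm}[\S\ref{s_alt}]\label{t_alt}
Let $G$ be a simple locally generalized radical group. Then at least one of the following holds:
\begin{enumerate}
\item $G$ is locally finite;
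\item\label{alt2} $G$ has a proper subgroup $H$ such that any finitely many conjugates of $H$ have a nontrivial intersection.
\end{enumerate}
\end{thm}

In case (\ref{alt2}), the finite intersections of conjugates of $H$ form a basis at $1$ of a non-discrete group topology. It is Hausdorff since $G$ is simple. Belyaev \cite{Bel} proved that every countably infinite locally finite group has a non-discrete Hausdorff group topology. We deduce:

\begin{cor}
Let $G$ be an infinite simple locally generalized radical group. If $G$ is countable, or is not periodic, then it has a non-discrete Hausdorff group topology.\qed
\end{cor}

The subgroup $H$ is usually generated by elements satisfying an Engel condition. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and we set $[x,{}_0\,y]=x$ and $[x,{}_{r+1}\,y]=[[x,{}_r\,y],y]$.

\begin{defn}\label{d_engel}
Let $D$ be a subgroup of a group $G$. An element $v\in G$ is {\bf weakly Engel on $D$} if for every $c\in D$ there exists $r\ge 0$ such that $[c,{}_r\,v]$ has finite order.
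\end{defn}

For instance, this holds if $v$ lies in a locally nilpotent or locally finite subgroup normalized by $D$. The difficulty is to show that such elements generate a \emph{proper} subgroup, although the group is simple. This is the purpose of the next theorem.

\begin{thm}[\S\ref{s_engel}]\label{t_engel}
Let $K$ be an amenable group having an ascending series of normal subgroups in which every factor is locally finite or left-orderable. Let $D$ be a subgroup of $K$, and suppose that $K$ is generated by elements that are weakly Engel on $D$.

Then the elements of finite order in $D$ form a locally finite normal subgroup $T$, and $D/T$ is bi-orderable.
\end{thm}

Here is the idea. Order the left-orderable factors arbitrarily. This gives a sign to each element of infinite order. If $v$ is weakly Engel on $D$ and $c\in D$, a discrete form of Rolle's theorem shows that the sign of $c^{v^nk}$ changes only a bounded number of times as $n$ ranges over $\Z$, with a bound independent of $k$. For an invariant mean on $K$, the sign of $c^k$ is then almost surely unchanged when $k$ is multiplied by a generator, and hence by any element of $K$.

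Two earlier ideas lie behind this. Using amenability on a compact space of left orders is due to Witte Morris \cite{Mor}, and the compactness of that space was brought out by Sikora \cite{Sik}. The passage from convergence along cyclic subgroups to almost sure invariance is modeled on Furstenberg's proof of the Borel density theorem \cite{Fur}.

\subsection{Some open questions}

The results above leave two things unsettled. The first is the case of singular cardinals. Regularity is used in Theorem \ref{t_lf} and in Lemma \ref{l_malnormal}, and nowhere else. See Remark \ref{r_singular} for what the proof gives without it.

\begin{que}
Does Theorem \ref{t_main} hold for singular cardinals?
\end{que}

The second is the extent of the class. Locally generalized radical groups are elementary amenable. However, a finitely generated elementary amenable group need not have a nontrivial normal subgroup that is locally nilpotent or locally finite, and we need such subgroups to produce weakly Engel elements.

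\begin{que}
Is there an uncountable J\'onsson group that is amenable? That is elementary amenable?
\end{que}

\section{Preliminaries}\label{s_prelim}

A {\bf left order} on a group is a total order invariant under left translations, and a {\bf bi-order} is one invariant under left and right translations. In a left-ordered group, $\sgn(x)$ is $1$, $0$ or $-1$ according as $x>1$, $x=1$ or $x<1$. Thus $x<y$ if and only if $\sgn(x^{-1}y)=1$. We have $\sgn(x^n)=\sgn(x)$ for $n\ge1$, so left-orderable groups are torsion-free. A left order is a bi-order if and only if $\sgn$ is invariant under conjugation.

We use the following classical facts (see \cite{BR}).

\begin{enumerate}[(O1)]
\item A group is bi-orderable if all its finitely generated subgroups are.
\item Torsion-free locally nilpotent groups are bi-orderable.
\item The convex subgroups of a bi-ordered group form a chain under inclusion. The quotient by a normal convex subgroup inherits a bi-order.
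\item (H\"older) A bi-ordered group with no proper nontrivial convex subgroup embeds in $(\R,+)$ as an ordered group.
\end{enumerate}

An {\bf ascending normal series} of a group $K$ is an increasing family $(K_\alpha)_{\alpha\le\lambda}$ of normal subgroups indexed by ordinals, with $K_0=\{1\}$, $K_\lambda=K$, and $K_\beta=\bigcup_{\alpha<\beta}K_\alpha$ for limit $\beta$. Its factors are the groups $K_{\alpha+1}/K_\alpha$. The class of generalized radical groups is closed under taking subgroups and quotients, and hence so is the class of locally generalized radical groups.

\begin{lem}\label{l_genrad}
A generalized radical group is amenable, and has an ascending normal series in which every factor is locally finite or left-orderable.
\end{lem}
\begin{proof}
Locally nilpotent and locally finite groups are amenable, and amenability passes to extensions and to directed unions. This gives the first assertion, by transfinite induction along the series.

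In a locally nilpotent group, the elements of finite order form a locally finite characteristic subgroup. The quotient by this subgroup is left-orderable by (O2). Refining each locally nilpotent factor in this way gives the second assertion.
\end{proof}

The next lemma is the discrete Rolle theorem mentioned in the introduction. The {\bf number of changes} of a sequence $(s_n)_{n\in\Z}$ is the number of $n\in\Z$ such that $s_n\neq s_{n+1}$.

\begin{lem}\label{l_rolle}
Let $R$ be a normal subgroup of a group $P$, and endow $R$ with an arbitrary left order. Let $m\in R$, $v\in P$ and $r\ge0$ satisfy $[m,{}_r\,v]=1$. Then the sequence $\big(\sgn(m^{v^n})\big)_{n\in\Z}$ has at most $r$ changes.
\end{lem}
\begin{proof}
We argue by induction on $r$. If $m=1$, and in particular if $r=0$, the sequence is constant. Suppose $m\neq1$, and put $p_n=m^{v^n}$. Then
\[p_n^{-1}p_{n+1}=[m,v]^{v^n}.\]
We have $[m,v]\in R$ and $[[m,v],{}_{r-1}\,v]=1$. By induction, $\Z$ is the union of at most $r$ intervals on each of which $\sgn(p_n^{-1}p_{n+1})$ is constant.

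Let $I$ be one of these intervals. The sequence $(p_n)$ is monotone on $I\cup(I+1)$, and never takes the value $1$. So there is at most one $n\in I$ such that $\sgn(p_n)\neq\sgn(p_{n+1})$.
\end{proof}

\section{Sign functions}\label{s_sign}

In this section and the next, $K$ is a group with a fixed ascending normal series $(K_\alpha)_{\alpha\le\lambda}$ in which every factor is locally finite or left-orderable. We call $\alpha<\lambda$ an {\bf ordered level} if $K_{\alpha+1}/K_\alpha$ is nontrivial and left-orderable.

Let $x\in K$ have infinite order. The least $\beta$ such that $\langle x\rangle\cap K_\beta\neq\{1\}$ is neither zero nor a limit ordinal. Write $\beta=\alpha+1$, and call $\alpha$ the {\bf level} of $x$. For some $e\ge1$ we have $x^e\in K_{\alpha+1}$, and the image of $x^e$ in $K_{\alpha+1}/K_\alpha$ has infinite order. So this factor is not locally finite, and $\alpha$ is an ordered level.

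\begin{defn}\label{d_sign}
A {\bf sign function} is a map $\sigma:K\to\{-1,0,1\}$ with the following properties.
\begin{enumerate}[(S1)]
\item We have $\sigma(x)=0$ if and only if $x$ has finite order. Moreover $\sigma(x^{-1})=-\sigma(x)$, and $\sigma(x^n)=\sigma(x)$ for all $n\ge1$.
\item For each ordered level $\alpha$, there is a left order on $K_{\alpha+1}/K_\alpha$ such that $\sigma(x)=\sgn(xK_\alpha)$ for all $x\in K_{\alpha+1}\smallsetminus K_\alpha$.
\end{enumerate}
\end{defn}

\begin{lem}\label{l_compact}
The set of sign functions is a nonempty closed subset of the compact space $\{-1,0,1\}^K$. If $\sigma$ is a sign function and $k\in K$, then $x\mapsto\sigma(x^k)$ is a sign function.
\end{lem}
\begin{proof}
Choose a left order on $K_{\alpha+1}/K_\alpha$ for each ordered level $\alpha$. Put $\sigma(x)=0$ if $x$ has finite order. If $x$ has infinite order and level $\alpha$, put $\sigma(x)=\sgn(x^eK_\alpha)$, where $e\ge1$ is such that $x^e\in K_{\alpha+1}$. This does not depend on $e$, and defines a sign function.

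If $\alpha$ is an ordered level, every element of $K_{\alpha+1}\smallsetminus K_\alpha$ has infinite order. So, in the presence of (S1), condition (S2) is equivalent to the following, for all ordered levels $\alpha$, all $x,y\in K_{\alpha+1}\smallsetminus K_\alpha$ and all $z\in K_\alpha$:
\[\sigma(xz)=\sigma(x),\qquad\text{and}\qquad\sigma(x)=\sigma(y)=1\ \Rightarrow\ \sigma(xy)=1.\]
Each instance of these conditions, and of those in (S1), involves finitely many values of $\sigma$. So they define a closed set. They are preserved by conjugation because each $K_\alpha$ is normal in $K$.
\end{proof}

In general, a product of two elements of sign $1$ need not have sign $1$. We now show that it does in any subgroup on which $\sigma$ is invariant under conjugation. This is close to the theorem of Neumann and Shepperd \cite{NS} on finite extensions of ordered groups.

\begin{lem}\label{l_transfer}
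Let $\sigma$ be a sign function, and let $E$ be an infinite finitely generated subgroup of $K$ such that $\sigma(x^g)=\sigma(x)$ for all $x,g\in E$. Then there is a nonzero homomorphism $\tau:E\to\R$ such that $\sigma(x)=\sgn(\tau(x))$ whenever $\tau(x)\neq0$.
\end{lem}
\begin{proof}
Let $\beta$ be the least ordinal such that $N=E\cap K_\beta$ has finite index in $E$. Since $E$ is infinite, $\beta\neq0$. Since $N$ is finitely generated, $\beta$ is not a limit ordinal. Write $\beta=\alpha+1$.

The image $\bar N$ of $N$ in $K_{\alpha+1}/K_\alpha$ is finitely generated, and it is infinite by minimality of $\beta$. So $\alpha$ is an ordered level. By (S2), $\sigma$ defines a left order on $\bar N$. By assumption this order is preserved by the conjugation action of $E$. In particular it is a bi-order.

As $\bar N$ is nontrivial and finitely generated, (O3) shows that the union $V$ of its proper convex subgroups is a proper convex subgroup. Being canonically defined, $V$ is invariant under $E$. By (O4), $\bar N/V$ embeds in $\R$ as an ordered group. We thus obtain a nonzero homomorphism $\tau_0:N\to\R$ whose kernel is normal in $E$, and such that $\sigma(x)=\sgn(\tau_0(x))$ whenever $\tau_0(x)\neq0$. Consequently
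\begin{equation}\label{e_same}
\sgn(\tau_0(x^g))=\sgn(\tau_0(x))\qquad\text{for all }x\in N,\ g\in E.
\end{equation}

Let $\tau:E\to\R$ be the transfer of $\tau_0$. Since $N$ is normal in $E$, for $x\in N$ we have $\tau(x)=\sum_g\tau_0(x^g)$, where $g$ ranges over a transversal of $N$ in $E$. By (\ref{e_same}), $\sgn(\tau(x))=\sgn(\tau_0(x))$ for all $x\in N$. So $\tau$ is nonzero, and has the required property on $N$.

Finally, let $n=[E:N]$ and $x\in E$. Then $x^n\in N$, $\tau(x^n)=n\tau(x)$ and $\sigma(x^n)=\sigma(x)$. So $\tau$ has the required property on all of $E$.
\end{proof}

\begin{prop}\label{p_invariant}
Let $\sigma$ be a sign function, and let $D$ be a subgroup of $K$ such that $\sigma(x^g)=\sigma(x)$ for all $x,g\in D$. Then the elements of finite order in $D$ form a locally finite normal subgroup $T$, and $D/T$ is bi-orderable.
\end{prop}
\begin{proof}
A subgroup generated by finitely many elements of finite order has no nonzero homomorphism to $\R$. If it is contained in $D$, it is therefore finite, by Lemma \ref{l_transfer}. This proves the assertion about $T$.

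Let $a,b\in D$ with $\sigma(a)=1$ and $\sigma(b)\ge0$. We claim that $\sigma(ab)=1$. The group $E=\langle a,b\rangle$ is infinite, so Lemma \ref{l_transfer} provides a homomorphism $\tau$. Neither $\tau(a)$ nor $\tau(b)$ is negative, since neither $a$ nor $b$ has sign $-1$. They are not both zero, since $\tau\neq0$. Hence $\tau(ab)>0$, which proves the claim.

By the claim, $D_+=\{a\in D:\sigma(a)=1\}$ is closed under multiplication and is a union of cosets of $T$. It is invariant under conjugation by $D$. By (S1), $D$ is the disjoint union of $D_+$, $T$ and $D_+^{-1}$. So the image of $D_+$ is the positive cone of a bi-order on $D/T$.
\end{proof}

\section{Weakly Engel elements: proof of Theorem \ref{t_engel}}\label{s_engel}

We keep the notation of \S\ref{s_sign}.

\begin{lem}\label{l_changes}
Let $\sigma$ be a sign function, let $D$ be a subgroup of $K$, and let $v\in K$ be weakly Engel on $D$. For every $c\in D$ there exists $r\ge0$ such that, for all $k\in K$, the sequence $\big(\sigma(c^{v^nk})\big)_{n\in\Z}$ has at most $r$ changes.
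\end{lem}
\begin{proof}
If $c$ has finite order, the sequence is zero. Otherwise, let $\alpha$ be the level of $c$, and choose $e\ge1$ such that $m=c^e$ belongs to $K_{\alpha+1}\smallsetminus K_\alpha$.

Since $m\in D$, there exists $r$ such that $[m,{}_r\,v]$ has finite order. This element lies in the normal subgroup $K_{\alpha+1}$, and $K_{\alpha+1}/K_\alpha$ is torsion-free. So it lies in $K_\alpha$. Hence $[m^k,{}_r\,v^k]\in K_\alpha$ for all $k\in K$.

Endow $R=K_{\alpha+1}/K_\alpha$ with the left order given by (S2). Then
\[\sigma(c^{v^nk})=\sigma(m^{v^nk})=\sgn\big((m^k)^{(v^k)^n}K_\alpha\big).\]
We conclude by Lemma \ref{l_rolle}, applied in $P=K/K_\alpha$ to the images of $m^k$ and $v^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_engel}]
Fix a sign function $\sigma$. Since $K$ is amenable, there is a finitely additive probability measure $\mu$, defined on all subsets of $K$ and invariant under left translations. For $c\in D$ and $g\in K$, put
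\[B_c(g)=\{k\in K:\ \sigma(c^{gk})\neq\sigma(c^k)\}.\]
We claim that $\mu(B_c(g))=0$ for all $c\in D$ and $g\in K$.

Fix $c$. For $g,h\in K$ we have
\[B_c(gh)\subset h^{-1}B_c(g)\cup B_c(h)\qquad\text{and}\qquad B_c(g^{-1})=gB_c(g).\]
So the set of $g$ such that $\mu(B_c(g))=0$ is a subgroup of $K$. It is thus enough to prove the claim when $g=v$ is weakly Engel on $D$.

Let $r$ be given by Lemma \ref{l_changes}. The condition $v^nk\in B_c(v)$ means that $\sigma(c^{v^{n+1}k})\neq\sigma(c^{v^nk})$. So each $k\in K$ belongs to $v^{-n}B_c(v)$ for at most $r$ integers $n$. For every $q\ge1$, we deduce that
\[q\,\mu(B_c(v))=\sum_{n=1}^q\mu\big(v^{-n}B_c(v)\big)\le r.\]
Hence $\mu(B_c(v))=0$, and the claim is proved.

Now take finitely many pairs $(c_i,g_i)\in D\times D$. By the claim, some $k\in K$ lies in none of the sets $B_{c_i}(g_i)$. The sign function $\sigma':x\mapsto\sigma(x^k)$ then satisfies $\sigma'(c_i^{g_i})=\sigma'(c_i)$ for all $i$.

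Since the set of sign functions is compact (Lemma \ref{l_compact}), there is a sign function $\sigma^*$ such that $\sigma^*(c^g)=\sigma^*(c)$ for all $c,g\in D$. Proposition \ref{p_invariant}, applied to $\sigma^*$, completes the proof.
\end{proof}

\section{The alternative for simple groups: proof of Theorem \ref{t_alt}}\label{s_alt}

For a subgroup $C$ of a group $G$, let $W_G(C)$ be the subgroup generated by all elements of $G$ that are weakly Engel on $C$. Its definition refers to no series. This matters, because the series of the various finitely generated subgroups of $G$ need not be compatible with one another.

We show that $W_G(C)$ is always large, and that it is usually proper.

\begin{lem}\label{l_large}
Let $G$ be a locally generalized radical group, and $C$ a nontrivial finitely generated subgroup. Then any finitely many conjugates of $W_G(C)$ have a nontrivial intersection.
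\end{lem}
\begin{proof}
Let $x_1,\dots,x_s\in G$. The group $B=\langle C,x_1,\dots,x_s\rangle$ is nontrivial and generalized radical. So it has a nontrivial normal subgroup $L$ that is locally finite or locally nilpotent.

Let $v\in L$ and $c\in C$, so that $[c,v]\in L$. If $L$ is locally finite, then $[c,v]$ has finite order. If $L$ is locally nilpotent, then $\langle[c,v],v\rangle$ is nilpotent, so $[c,{}_r\,v]=1$ for some $r$. In both cases $v$ is weakly Engel on $C$.

Thus $L\subset W_G(C)$. Since $L$ is normal in $B$, it is contained in $W_G(C)^{x_i}$ for each $i$.
\end{proof}

\begin{lem}\label{l_proper}
Let $G$ be a locally generalized radical group, and $C$ a finitely generated subgroup such that $C\subset W_G(C)$. Then the elements of finite order in $C$ form a locally finite normal subgroup, with bi-orderable quotient.
\end{lem}
\begin{proof}
Since $C$ is finitely generated, it is contained in a subgroup $K$ generated by finitely many elements that are weakly Engel on $C$. The group $K$ is generalized radical. By Lemma \ref{l_genrad}, Theorem \ref{t_engel} applies with $D=C$.
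\end{proof}

Together, these lemmas give a statement that does not assume simplicity.

\begin{thm}\label{t_general}
Let $G$ be a locally generalized radical group. Then at least one of the following holds:
\begin{enumerate}
\item\label{gen1} $G$ has a locally finite normal subgroup $T$ such that $G/T$ is bi-orderable;
\item\label{gen2} $G$ has a proper subgroup of which any finitely many conjugates have a nontrivial intersection.
\end{enumerate}
\end{thm}
\begin{proof}
If $W_G(C)\neq G$ for some nontrivial finitely generated subgroup $C$, then (\ref{gen2}) holds by Lemma \ref{l_large}.

Otherwise, Lemma \ref{l_proper} applies to every finitely generated subgroup $C$. Then the elements of finite order in $G$ form a locally finite normal subgroup $T$. Each finitely generated subgroup of $G/T$ is isomorphic to $C/(C\cap T)$ for some finitely generated $C$, and so is bi-orderable. By (O1), we get (\ref{gen1}).
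\end{proof}

\begin{proof}[Proof of Theorem \ref{t_alt}]
Suppose that $G$ is simple and not locally finite. By Theorem \ref{t_general}, we may assume that $G$ is bi-orderable. Fix a bi-order.

Abelian simple groups are finite, so $G$ is not abelian. By (O4), it has a proper nontrivial convex subgroup $H$. The conjugates of $H$ are convex, so they form a chain by (O3). The intersection of finitely many of them is therefore one of them, and is nontrivial.
\end{proof}

\section{Large proper subgroups: proof of Theorem \ref{t_main}}\label{s_jonsson}

The next two lemmas are well known in the study of J\'onsson groups (compare \cite{She,KW}). We include their short proofs.

\begin{lem}\label{l_simple}
Let $G$ be a J\'onsson group of uncountable cardinality $\kappa$, with center $Z$. Then $G/Z$ is a simple J\'onsson group of cardinality $\kappa$.
\end{lem}
\begin{proof}
A nontrivial abelian group has a nonzero homomorphism to $\Q/\Z$, and hence a proper subgroup of countable index. So $G$ is not abelian, and $|Z|<\kappa$. It follows that $G/Z$ has cardinality $\kappa$ and is a J\'onsson group.

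Let $N$ be a proper normal subgroup of $G$, and $u\in N$. The centralizer of $u$ has index at most $|N|<\kappa$. So it has cardinality $\kappa$, and equals $G$. Thus $N\subset Z$, and $G/Z$ is simple.
\end{proof}

\begin{lem}\label{l_malnormal}
Let $G$ be a simple J\'onsson group of uncountable regular cardinality $\kappa$. Then every proper subgroup of $G$ is contained in a proper malnormal subgroup.
\end{lem}
\begin{proof}
The center of $G$ is trivial, so the centralizer of each $u\neq1$ has cardinality $<\kappa$. For a proper subgroup $M$, put
\[X(M)=\{g\in G:\ M\cap M^g\neq\{1\}\}.\]
This is the union of the sets $\{g:u^g=u'\}$, where $u,u'\in M\smallsetminus\{1\}$. Each of these sets is empty or a coset of the centralizer of $u$, and there are fewer than $\kappa$ of them. Since $\kappa$ is regular, $|X(M)|<\kappa$.

Starting from a proper subgroup $M_0$, define $M_{n+1}=\langle M_n\cup X(M_n)\rangle$, and let $M_\infty=\bigcup_nM_n$. Since $\kappa$ is uncountable and regular, each $M_n$ has cardinality $<\kappa$, and so does $M_\infty$.

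If $u\neq1$ and $u^g$ both lie in $M_\infty$, then they both lie in some $M_n$, and so $g\in M_{n+1}$. Hence $M_\infty$ is malnormal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Suppose, for a contradiction, that $G$ is a locally generalized radical J\'onsson group of uncountable regular cardinality. By Lemma \ref{l_simple}, we may assume that $G$ is simple. By Theorem \ref{t_lf}, it is not locally finite.

So Theorem \ref{t_alt} provides a proper subgroup $H$ such that $H\cap H^x\neq\{1\}$ for all $x\in G$. By Lemma \ref{l_malnormal}, $H$ is contained in a proper malnormal subgroup $M$. For $x\notin M$ we get $H\cap H^x\subset M\cap M^x=\{1\}$, a contradiction.

The last assertion of the theorem follows by taking $\kappa=\aleph_1$, since any group of larger cardinality has a subgroup of cardinality $\aleph_1$.
\end{proof}

\begin{rem}\label{r_singular}
Let $G$ be a simple locally generalized radical group that is not locally finite, and let $H$ be as in Theorem \ref{t_alt}. Then $G=X(H)$ is covered by at most $|H|^2$ cosets of centralizers of nontrivial elements. So if $G$ were a J\'onsson group of singular cardinality $\kappa$, the cardinalities of these centralizers would be unbounded in $\kappa$. I have not been able to exclude this.
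\end{rem}

\section{Simple groups that are not locally finite}\label{s_example}

We check that Theorems \ref{t_main} and \ref{t_alt} do not reduce to the locally finite case through a lack of simple groups. No novelty is claimed for the construction, which is a usual iteration of wreath products.

\begin{prop}\label{p_example}
There is a simple group that is locally abelian-by-finite and has elements of infinite order.
\end{prop}
\begin{proof}
Let $P$ be a finitely generated, perfect, abelian-by-finite group, and $S$ a finite subset of $P\smallsetminus\{1\}$. We embed $P$ in a group $P^+$ with the same three properties, which is normally generated by each element of $S$.

Since $P$ is residually finite, it has an action $\pi$ on a finite set $\Omega$ in which every element of $S$ acts nontrivially. Adding fixed points, we can suppose that $|\Omega|\ge5$ and that $P$ fixes a point $o$. Since $P$ is perfect, $\pi(P)\subset\Alt(\Omega)$. Put $P^+=P^\Omega\rtimes\Alt(\Omega)$. This group is finitely generated, perfect and abelian-by-finite. For $a\in P$ and $i\in\Omega$, let $a_i\in P^\Omega$ be the element with $a$ in coordinate $i$ and $1$ elsewhere. Then $g\mapsto g_o\,\pi(g)$ is an embedding of $P$ in $P^+$.

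Let $N$ be the normal closure in $P^+$ of the image of an element of $S$. It maps onto the simple group $\Alt(\Omega)$. So, for each $i\in\Omega$, it contains an element $n$ moving $i$. For $a,b\in P$ we have $[[n,a_i],b_i]=[a,b]_i$. Since $P$ is perfect, $N$ contains $P^\Omega$, and hence $N=P^+$.

Now let $P_0=\Lambda\rtimes\Alt(5)$, where $\Lambda\subset\Z^5$ is the lattice of vectors with zero sum. It is perfect because $\Alt(5)$ is perfect and 2-transitive. Define $P_{j+1}=P_j^+$, choosing the finite sets $S_j\subset P_j\smallsetminus\{1\}$ so that each nontrivial element of $\bigcup_jP_j$ belongs to $S_j$ for all large $j$. Then $\bigcup_jP_j$ is simple and locally abelian-by-finite, and it contains $\Lambda$.
\end{proof}

\begin{thebibliography}{COV}

\bibitem[Bel]{Bel} V. V. Belyaev. Topologization of countable locally finite groups. Algebra and Logic 34 (1995), 339--342.

\bibitem[BR]{BR} R. Botto Mura, A. Rhemtulla. Orderable groups. Lecture Notes in Pure and Applied Mathematics 27, Marcel Dekker, 1977.

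\bibitem[Cor]{Cor} S. M. Corson. J\'onsson groups of various cardinalities. Proc. Amer. Math. Soc. 150 (2022), 2771--2775.

\bibitem[COV]{COV} S. M. Corson, A. Olshanskii, O. Varghese. Steep uncountable groups. arXiv:2305.02953.

\bibitem[DDM]{DDM} U. Dardano, F. De Mari. A real chain condition for groups. arXiv:2307.07639.

\bibitem[dGT]{dGT} F. de Giovanni, M. Trombetti. Uncountable groups with restrictions on subgroups of large cardinality. J. Algebra 447 (2016), 383--396.

\bibitem[Fur]{Fur} H. Furstenberg. A note on Borel's density theorem. Proc. Amer. Math. Soc. 55 (1976), 209--212.

\bibitem[KW]{KW} O. H. Kegel, B. A. F. Wehrfritz. Locally finite groups. North-Holland, 1973.

\bibitem[Mor]{Mor} D. Witte Morris. Amenable groups that act on the line. Algebr. Geom. Topol. 6 (2006), 2509--2518.

\bibitem[NS]{NS} B. H. Neumann, J. A. H. Shepperd. Finite extensions of fully ordered groups. Proc. Roy. Soc. London Ser. A 239 (1957), 320--327.

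\bibitem[Obr]{Obr} V. N. Obraztsov. An embedding theorem for groups and its corollaries. Mat. Sb. 180 (1989), 529--541.

\bibitem[PR]{PR} M. Po\'or, A. Rinot. A Shelah group in ZFC. arXiv:2305.11155.

\bibitem[Rob]{Rob} D. J. S. Robinson. Finiteness conditions and generalized soluble groups, Parts 1 and 2. Springer, 1972.

\bibitem[She]{She} S. Shelah. On a problem of Kurosh, J\'onsson groups, and applications. In: Word problems II, North-Holland, 1980, 373--394.

\bibitem[Sik]{Sik} A. S. Sikora. Topology on the spaces of orderings of groups. Bull. London Math. Soc. 36 (2004), 519--526.

\bibitem[Tit]{Tit} J. Tits. Free subgroups in linear groups. J. Algebra 20 (1972), 250--270.

\end{thebibliography}

\end{document}
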